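# Euclidean Epstein–Glaser renormalization from one cumulant formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller proved that Euclidean time-ordered products of local functionals exist to all orders and are fixed, order by order, up to local terms. We give a short proof based on a single recursion: the *n*-th product is chosen so that the *n*-th cumulant, computed with a cut-off propagator, has generalized limit zero. Existence then needs no gluing, normal form, symmetrization, forests, sectors or asymptotic expansions. Derivative and non-polynomial interactions are included, in every dimension. We also prove uniqueness off the diagonal, preservation of the scaling degree, and the description of the renormalization freedom.

## 1. Introduction

### Known proofs

Keller [K] adapted the Epstein–Glaser induction [EG] to Euclidean space, in the functional framework of [BDF]. He used the form of the induction due to Stora and to Brunetti and Fredenhagen [PS, BF]. Related constructions were given by Nikolov [N], Dang [Da], and Dappiaggi, Drago and Rinaldi [DDR]. This is the shortest previous route I know. Besides Wick's theorem, a complete proof along it has five steps at each order.

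1. Define the product by factorization on each member of an open cover of the complement of the diagonal.
2. Check agreement on overlaps, and glue.
3. Bound the growth of the glued distributions at the diagonal.
4. Extend them across the diagonal.
5. Make the extensions symmetric and compatible with integration by parts, so that they define a map on functionals. This is done with balanced fields, or the action Ward identity [DF].

Other approaches to renormalization use meromorphic continuation [Sp, Bo, DFKR, DZ], forests and sectors [Ha], or flow equations and cut-off asymptotics [Po, Co].

### What is new

Let $\cdot_k$ be the product of functionals whose propagator is cut off at distances below $2^{-k}$. Let LIM be **any** linear functional on the space of all complex sequences that extends the ordinary limit. It exists by linear algebra, and no continuity or shift invariance is required.

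Write $[n]=\{1,\dots,n\}$ and $E_K=E_{|K|}((F_i)_{i\in K})$. Starting from $E_0=1$ and $E_1(F)=F$, we define for $n\ge2$

$$
\boxed{\;E_n=\operatorname*{LIM}_k U_k,\qquad
U_k=\sum_{r=2}^n(-1)^r(r-1)!\sum_{\{K_1,\dots,K_r\}}E_{K_1}\cdot_k\;\cdots\;\cdot_kE_{K_r}.\;}\tag{1}
$$

The inner sum runs over partitions of $[n]$ into $r$ nonempty blocks. LIM is applied at each field configuration and to each power of $\hbar$. For $n=2$ this reads $E_2(F,G)=\operatorname{LIM}_k F\cdot_kG$.

Steps 1 and 2 are replaced by the identity $\log(ab)=\log a+\log b$. Step 3 is immediate, because each $U_k$ is built from globally defined objects. Step 4 becomes one geometric series. Step 5 disappears, because (1) is already a symmetric formula on functionals and LIM preserves every linear identity.

The theorem is Keller's. To my knowledge, formula (1) and the resulting proof are new. The existence proof is Section 3, and Section 4 proves the remaining assertions. We quote only textbook distribution theory [Hö], the Banach–Steinhaus theorem, and the short-distance bound on the free propagator.

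### Borrowed ideas

The vanishing of mixed cumulants is classical. The logarithm of the $S$-matrix with respect to a regularized product is the effective potential of [BDF, Dü], where it is defined once the $S$-matrix is known to exist. Epstein and Glaser also avoid gluing through cancellations, using the Minkowskian operator product and distribution splitting. Choosing LIM is analogous to choosing a renormalization scheme in Costello's sense [Co]. The estimates in Lemmas 3 and 4 adapt the usual dyadic Taylor subtraction [BF, Da].

## 2. Setting and statement

### Functionals

Let $X=\mathbb R^d$. Let $\mathcal F$ be the space of smooth functionals $F:C^\infty(X)\to\mathbb C$ whose support
$$\operatorname{supp}F=\overline{\textstyle\bigcup_\varphi\operatorname{supp}F^{(1)}(\varphi)}$$
is compact. Each derivative $F^{(r)}(\varphi)$ is a distribution supported in $(\operatorname{supp}F)^r$. Constants have empty support. We write $\partial_hF$ for the derivative in the direction $h$.

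Let $A$ be a polynomial in a field $\psi$ and its derivatives $\partial^\alpha\psi$. For $f\in\mathcal D(X)$, let $A(f)$ be the functional $\psi\mapsto\int fA\,dx$. A functional $F\in\mathcal F$ is **local** if its Taylor series at each $\varphi$ has the form

$$F(\varphi+\psi)\sim\sum_A A(f_A)(\psi),\qquad f_A\in\mathcal D(X).\tag{2}$$

Here $A$ runs over monomials, including $1$, with finitely many terms of each degree. The coefficients $f_A$ are not unique, because of integration by parts.

This is Keller's definition written out. His support condition says that $F^{(r)}(\varphi)$ is a finite sum of transversal derivatives of a delta function on the diagonal [Hö, Thm. 2.3.5]. His wave front condition says that the coefficients are smooth in $x$.

We understand that, in each degree and locally in $\varphi$, the finitely many $f_A$ can be chosen to depend smoothly on $\varphi$. This requirement is tacit in [K] and has an explicit counterpart in [BDLR]. The closing remark explains why it cannot be dropped. It holds for every $\int L(x,\varphi,\dots,\partial^r\varphi)\,dx$ with $L$ smooth and compactly supported in $x$.

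### Products

Let $P$ be the Euclidean-invariant decaying fundamental solution of $-\Delta+m^2$, and put $\kappa=\max(d-2,0)$. Then $P$ is smooth away from $0$, and on bounded sets

$$|\partial^\alpha P(x)|\le C_{\alpha,s}|x|^{-s-|\alpha|}\qquad(x\neq0,\ s>\kappa).\tag{3}$$

For a smooth even function $Q$, set

$$F\cdot_QG=\sum_{r\ge0}\frac{\hbar^r}{r!}\Big\langle F^{(r)}\otimes G^{(r)},\ \prod_{e=1}^rQ(x_e-y_e)\Big\rangle .\tag{4}$$

This is a commutative product on $\mathcal F[[\hbar]]$ with unit $1$. It is associative: by the Leibniz rule, both bracketings of a triple product give the sum of all contractions between distinct factors.

Fix a smooth radial function $\theta$ that vanishes near $0$ and equals $1$ for $|x|\ge1$. Put $P_k(x)=\theta(2^kx)P(x)$, and write $\cdot_k$ for $\cdot_{P_k}$. Keller's product $\cdot_P$ is (4) with $Q=P$, defined for functionals with disjoint supports. Clearly

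$$F\cdot_PG=F\cdot_kG\quad\text{if the supports are more than }2^{-k}\text{ apart}.\tag{5}$$

In particular, $\cdot_P$ is commutative and associative on functionals with pairwise disjoint supports.

### Axioms

A family of multilinear maps $E_l:\mathcal F_{\rm loc}^l\to\mathcal F[[\hbar]]$ is **causal** if:

- **(C1)** $E_0=1$, $E_1=\mathrm{id}$, each $E_l$ is symmetric, and $\operatorname{supp}E_K\subset\bigcup_{i\in K}\operatorname{supp}F_i$.
- **(C2)** $E_{I\sqcup J}=E_I\cdot_PE_J$ whenever $\operatorname{supp}F_i\cap\operatorname{supp}F_j=\emptyset$ for all $i\in I$, $j\in J$.

Such maps extend coefficientwise to $\mathcal F_{\rm loc}[[\hbar]]$.

An $n$-linear map $M$ on local functionals is a **Wick map** if

$$M(F_1,\dots,F_n)(\varphi)=\sum_{A=(A_1,\dots,A_n)}\mu_A(f_{1,A_1}\otimes\dots\otimes f_{n,A_n})\tag{W}$$

for every $\varphi$ and every choice of expansions (2) of the $F_i$ at $\varphi$. The **kernels** $\mu_A$ must be translation-invariant elements of $\hbar^{\max_i\deg A_i}\mathcal D'(X^n)[[\hbar]]$, independent of $\varphi$. The sum is therefore finite at each order in $\hbar$.

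We extend $A\mapsto\mu_A$ multilinearly to polynomials. The kernels are determined by $M$, since

$$\mu_A(f_1\otimes\dots\otimes f_n)=M(A_1(f_1),\dots,A_n(f_n))(0).\tag{6}$$

The identity is a Wick map, with $\mu_1=1$ and all other kernels zero. A causal family of Wick maps is called **admissible**.

Keller's two further conditions are as follows. A map $M$ is **$\varphi$-local** if $M(F_1,\dots,F_n)(\varphi)$ is unchanged modulo $\hbar^{N+1}$ when each $F_i$ is replaced by its Taylor polynomial of degree $N$ at $\varphi$. It is **field independent** if

$$\partial_hM(F_1,\dots,F_n)=\sum_iM(F_1,\dots,\partial_hF_i,\dots,F_n).\tag{7}$$

We identify translation-invariant distributions on $X^n$ with distributions in the relative coordinates $y\in\mathbb R^\nu$, where $\nu=d(n-1)$. The diagonal $x_1=\dots=x_n$ becomes the origin. The scaling degree is
$$\operatorname{sd}t=\inf\{s:\lambda^st(\lambda\,\cdot)\to0\text{ as }\lambda\downarrow0\}.$$
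Statements about it refer to each coefficient of $\hbar$ separately.

### Theorem

*Let $n\ge2$.*

**(a) Existence.** *Formula (1) extends every admissible family $(E_l)_{l<n}$ to an admissible family $(E_l)_{l\le n}$. Hence admissible products exist to all orders. They are $\varphi$-local and field independent.*

**(b) Uniqueness off the diagonal.** *Let $(E_l)_{l<n}$ be merely causal, and suppose $\bigcap_i\operatorname{supp}F_i=\emptyset$. Then $U_k(F_1,\dots,F_n)$ is independent of $k$ for large $k$. Its value defines a symmetric linear map on the span of such tensors, satisfying (C2). Every causal $E_n$ agrees with this map.*

**(c) Freedom and scaling degree.** *Let $(E_l)_{l<n}$ be admissible, and let $B$ run over $n$-tuples from a basis of balanced fields (§4.3). The kernels $t_B$ of an admissible $E_n$ have prescribed restrictions $t_B^0$ to $\mathbb R^\nu\setminus0$. The admissible $E_n$ correspond bijectively to the permutation-covariant families of extensions $t_B=O(\hbar^{\max\deg B_i})$ of the $t^0_B$. One can achieve*
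$$\operatorname{sd}t_B=\operatorname{sd}t_B^0<\infty,$$
*and two such choices differ by $\sum_{|a|\le\operatorname{sd}t_B^0-\nu}C_{B,a}\,\partial^a\delta$.*

**(d) Covariance and power counting.** *The family obtained by using (1) at every order is Euclidean covariant. Its kernels satisfy $\operatorname{sd}t_A\le\sum_i\dim A_i$, where each factor $\partial^\alpha\psi$ of a monomial contributes $\kappa/2+|\alpha|$ to its dimension.*

Parts (a)–(c) contain the results of [K, §IV]. Part (d) is a by-product.

## 3. Existence

### 3.1 Cumulants

**Lemma 1.** *Let $(E_l)_{l<n}$ be causal, and let $[n]=I\sqcup J$ with $I,J$ nonempty. Suppose $\operatorname{supp}F_i$ and $\operatorname{supp}F_j$ are more than $2^{-k}$ apart for all $i\in I$, $j\in J$. Then $U_k=E_I\cdot_PE_J$.*

*Proof.* Adjoin to $(\mathcal F[[\hbar]],\cdot_k)$ commuting variables $z_1,\dots,z_n$ with $z_i^2=0$. Put $z^K=\prod_{i\in K}z_i$ and $S_I=\sum_{K\subset I}E_Kz^K$, and define $S_J$ likewise. By (C1), (C2) and (5),
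$$S_I\cdot_kS_J=\sum_{K\subsetneq[n]}E_Kz^K+(E_I\cdot_PE_J)\,z^{[n]}.$$
Take logarithms, which are finite series here. On the right, the coefficient of $z^{[n]}$ is $E_I\cdot_PE_J-U_k$. On the left we get $\log S_I+\log S_J$, which has no such term. ∎

We will combine this with an elementary observation.

**(∗)** *If $\max_{i,j}|x_i-x_j|>n\varepsilon$, the points $x_1,\dots,x_n$ split into two nonempty groups more than $\varepsilon$ apart.*

Indeed, the graph joining points at distance at most $\varepsilon$ cannot be connected.

### 3.2 Wick's theorem

Let $\nabla_\alpha A$ be the derivative of the polynomial $A$ with respect to its variable $\partial^\alpha\psi$. On tuples, $\nabla_{i,\alpha}$ acts on the $i$-th entry. For lists $\mathbf i=(i_1,\dots,i_r)$ and $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_r)$, put $\nabla_{\mathbf i,\boldsymbol\alpha}=\prod_e\nabla_{i_e,\alpha_e}$.

**Lemma 2.** *(i) A Wick map takes values in $\mathcal F[[\hbar]]$, has the support property in (C1), and is $\varphi$-local and field independent.*

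*(ii) If $M,M'$ are Wick maps in disjoint sets of arguments $I,J$, then $M\cdot_kM'$ is a Wick map. Its kernel at $(A,A')$ is the finite sum*

$$\sum_r\frac{\hbar^r}{r!}\sum_{\substack{\mathbf i\in I^r,\ \mathbf j\in J^r\\ \boldsymbol\alpha,\ \boldsymbol\beta}}\big(\mu_{\nabla_{\mathbf i,\boldsymbol\alpha}A}\otimes\mu'_{\nabla_{\mathbf j,\boldsymbol\beta}A'}\big)\prod_{e=1}^r\partial_{x_{i_e}}^{\alpha_e}\partial_{x_{j_e}}^{\beta_e}P_k(x_{i_e}-x_{j_e}).\tag{8}$$

*Proof.* The power of $\hbar$ in $\mu_A$ gives $\varphi$-locality.

The functional $\partial_hF$ is local. Differentiating (2) in $\varphi$ or in $\psi$ gives two expansions of it:
$$\sum_AA(\partial_hf_A)\qquad\text{and}\qquad\sum_{A,\alpha}(\nabla_\alpha A)(f_A\,\partial^\alpha h).$$
At each order in $\hbar$, and locally in $\varphi$, (W) is a finite sum of continuous multilinear forms in the smoothly varying $f_{i,A_i}$. It is therefore smooth. The product rule and the first expansion give (7), which implies the support property.

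Now iterate (7) and use the second expansion. With $f_A=\bigotimes_if_{i,A_i}$, we obtain
$$\partial_{h_1}\cdots\partial_{h_r}M(F)(\varphi)=\sum_{A,\mathbf i,\boldsymbol\alpha}\mu_{\nabla_{\mathbf i,\boldsymbol\alpha}A}\Big(f_A\prod_e\partial^{\alpha_e}h_e(x_{i_e})\Big).$$
At each order in $\hbar$ this is a compactly supported distribution applied to $h_1\otimes\dots\otimes h_r$. This proves (i).

Inserting these distributions into (4) gives (W) with the kernels (8). These kernels are translation invariant. Each contraction lowers any one $\deg A_i$ or $\deg A'_j$ by at most one and supplies one factor $\hbar$, so they have the required order in $\hbar$. ∎

### 3.3 The generalized limit is a distribution

A sequence $(u_k)_{k\ge0}$ of distributions has **degree at most $\sigma$** if $2^{-ks}u_k(2^{-k}\,\cdot)$ is bounded in $\mathcal D'$ for every $s>\sigma$. Bounded sets of distributions are equicontinuous, by Banach–Steinhaus. This gives three rules.

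- **(D1)** A constant sequence $t$ has degree at most $\sigma$ exactly when $\operatorname{sd}t\le\sigma$. If $t$ is defined across the origin, this holds for some finite $\sigma$, because $t$ has finite order there.
- **(D2)** Degree bounds add under tensor products.
- **(D3)** Multiplication by $(\partial^\gamma P_k)(x_i-x_j)$ raises a degree bound by at most $\kappa+|\gamma|$. Indeed, by (3) the functions $2^{-ks}P_k(2^{-k}x)=2^{-ks}\theta(x)P(2^{-k}x)$ are bounded in $C^\infty(X)$ for $s>\kappa$.

**Lemma 3.** *Let $u_k\in\mathcal D'(\mathbb R^\nu)$ have degree at most $\sigma\in\mathbb R$. Suppose $b_k=u_{k+1}-u_k$ is supported in $|y|\le c2^{-k}$. Then $t(f)=\operatorname{LIM}_ku_k(f)$ defines a distribution.*

*Proof.* Let $N$ be the least nonnegative integer greater than $\sigma-\nu$, and choose $w$ with $\sigma-\nu<w<N$. The distributions $2^{-k(w+\nu)}b_k(2^{-k}\,\cdot)$ are bounded and supported in $|y|\le c$. Hence, for all smooth $f$,

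$$|b_k(f)|\le C\,2^{kw}\,\|f(2^{-k}\,\cdot)\|,\tag{9}$$

where $\|\cdot\|$ is a fixed $C^r$ norm on $|y|\le2c$.

Let $Tf$ be the Taylor polynomial of $f$ at $0$ of degree less than $N$, with $Tf=0$ if $N=0$. Taylor's formula gives
$$\|(f-Tf)(\lambda\,\cdot)\|\le C\lambda^N\|f\|_{C^{r+N}}\qquad(0<\lambda\le1).$$
By (9), the series $\sum_kb_k(f-Tf)$ converges like $\sum_k2^{k(w-N)}$ and is continuous in $f$. Writing $u_l=u_0+\sum_{k<l}b_k$, we obtain

$$t(f)=u_0(f)+\sum_{k\ge0}b_k(f-Tf)+\Lambda(Tf),\qquad \Lambda(q)=\operatorname*{LIM}_l\sum_{k<l}b_k(q).\tag{10}$$

The form $\Lambda$ is linear on a finite-dimensional space of polynomials, so it too is continuous. ∎

The numbers $\Lambda(y^a)$ are the only place where the choice of LIM matters. They are the renormalization constants.

### 3.4 Proof of (a)

By Lemma 2, $U_k$ is a Wick map, with kernels $u_{k,A}$ say. Fix $A$ and a power of $\hbar$. We check the two hypotheses of Lemma 3.

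*Degree.* By (8), $u_{k,A}$ is a fixed finite linear combination of tensor products of lower-order kernels, multiplied by derivatives of $P_k$. By (D1)–(D3) it has finite degree.

*Support.* Suppose $\max|x_i-x_j|>n2^{-k}$, and let each $f_i$ be supported sufficiently close to $x_i$. By (∗) and Lemma 1, $U_k$ and $U_{k+1}$ agree on $(A_1(f_1),\dots,A_n(f_n))$. By (6), $u_{k+1,A}-u_{k,A}$ vanishes near $(x_1,\dots,x_n)$. It is therefore supported in $|y|\le c2^{-k}$, with $c$ depending only on $n$.

So $t_A=\operatorname{LIM}_ku_{k,A}$ is a translation-invariant distribution, of the required order in $\hbar$. Apply LIM to the identity (W) for $U_k$. At each order in $\hbar$ this is a finite sum whose range does not depend on $k$. Hence $E_n$ is a Wick map with kernels $t_A$.

The map $E_n$ is symmetric because each $U_k$ is. Under the hypothesis of (C2), Lemma 1 gives $U_k=E_I\cdot_PE_J$ for large $k$, so (C2) holds. Lemma 2(i) gives the remaining properties. ∎

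## 4. The remaining assertions

### 4.1 Proof of (b)

We first split a local functional $F$ into local functionals of small support. That this is possible was observed in [BDF, Lemma 3.2]. Here is a direct argument.

Choose test functions $\chi_1,\dots,\chi_q$ with small supports and with sum $1$ near $\operatorname{supp}F$. Put $s_j=\chi_1+\dots+\chi_j$ and $s_0=0$. Then
$$F=F(0)+\sum_jG_j,\qquad G_j(\varphi)=F(s_j\varphi)-F(s_{j-1}\varphi).$$
Each $G_j$ is local by the Leibniz rule, and is supported in $\operatorname{supp}F$. If $h$ vanishes near $\operatorname{supp}\chi_j$, then $s_jh=s_{j-1}h$, and
$$\partial_hG_j(\varphi)=\int_0^1F^{(2)}(s_{j-1}\varphi+\lambda\chi_j\varphi)(\chi_j\varphi\otimes s_jh)\,d\lambda=0,$$
because $F^{(2)}$ is supported on the diagonal. Thus $G_j$ is also supported in $\operatorname{supp}\chi_j$.

Now let $\bigcap_i\operatorname{supp}F_i=\emptyset$. By compactness, there is $\varepsilon>0$ with $\max|x_i-x_j|>n\varepsilon$ on $\prod_i\operatorname{supp}F_i$. Split each $F_i$ into pieces whose supports have diameter less than $\varepsilon/2$. By (∗), every $n$-tuple of pieces falls into two groups with disjoint supports. This also holds trivially if one piece is constant.

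On each such tuple, Lemma 1 shows that $U_k$ eventually equals the value that (C2) prescribes. Summing over the tuples, $U_k(F_1,\dots,F_n)$ is eventually constant and agrees with every causal $E_n$. Linearity and symmetry are inherited from $U_k$, and (C2) follows from Lemma 1. ∎

### 4.2 The scaling degree, and proof of (d)

**Lemma 4.** *In Lemma 3, $\operatorname{sd}t\le\sigma$.*

*Proof.* Fix a test function $f$ and put $f_j=f(2^j\,\cdot)$. Rearranging (10) gives
$$t(f_j)=u_j(f_j)+\sum_{k\ge j}b_k(f_j-Tf_j)-\sum_{k<j}b_k(Tf_j)+\Lambda(Tf_j).$$
The first term is $O(2^{jw})$ by hypothesis. By (9), the summands of the second are $O(2^{kw}2^{(j-k)N})$. They sum to $O(2^{jw})$ because $w<N$.

If $N=0$, the last two terms vanish. Otherwise $N-1\le\sigma-\nu<w$. The summands of the third term are then $O(2^{kw}2^{(j-k)(N-1)})$, and the fourth term is $O(2^{j(N-1)})$. Both contribute $O(2^{jw})$.

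Thus $t(f_j)=O(2^{jw})$, so $\operatorname{sd}t\le w+\nu$ by (D1). Let $w\downarrow\sigma-\nu$. ∎

*Proof of (d).* Since $P_k$ is radial, $\cdot_k$ commutes with Euclidean motions. So does LIM, which is applied at each configuration separately. Covariance follows by induction.

The power-counting bound holds for $E_1$. In (8), each contraction lowers the total dimension by $\kappa+|\alpha_e|+|\beta_e|$. By (D3), it raises the degree by at most the same amount. Inductively, $(u_{k,A})_k$ has degree at most $\sum_i\dim A_i$, and Lemma 4 gives the bound for $t_A$. ∎

### 4.3 Proof of (c)

Field polynomials that are homogeneous of degree $r\ge1$ correspond to symmetric polynomials in momenta $p_1,\dots,p_r\in\mathbb R^d$. The total derivative $D$ corresponds to multiplication by $\sum_jp_j$. The **balanced** fields are those that depend only on the differences $p_i-p_j$. Choose a basis of them in each degree.

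Passing to total and relative momenta shows that the fields $D^\beta B$ form a basis of the polynomials without constant term. Also $(D^\beta B)(f)=B((-\partial)^\beta f)$. Hence the nonconstant part of (2) can be written as $\sum_BB(g_B)$. The $g_B$ are the coefficients of $F^{(r)}(\varphi)$ in centre-of-mass and relative coordinates. They are therefore unique and supported in $\operatorname{supp}F$.

*The freedom.* Let $(c_B)$ be a permutation-covariant family of translation-invariant distributions supported on the diagonal, with $c_B=O(\hbar^{\max\deg B_i})$. Put
$$Z(F_1,\dots,F_n)(\varphi)=\sum_Bc_B(g_{1,B_1}\otimes\dots\otimes g_{n,B_n}).$$
This is a symmetric Wick map. Its kernel at $(D^{\beta_i}B_i)_i$ is $\partial_{x_1}^{\beta_1}\cdots\partial_{x_n}^{\beta_n}c_B$, and its kernels with a constant entry are zero. It vanishes whenever two of the supports are disjoint. So if $E_n$ is admissible, so is $E_n+Z$.

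Conversely, consider the difference of two admissible continuations. By (C2), it vanishes when one argument is constant. By (C2) and (6), its kernels are supported on the diagonal. By (W), it is therefore of the form $Z$. Together with (a), this proves that the $t_B^0$ are prescribed and establishes the bijection.

*The scaling degree.* By (a), $t_B^0$ has an extension, so $\operatorname{sd}t_B^0<\infty$ by (D1). Choose a smooth permutation-invariant function $\vartheta$ of the relative coordinates that is $0$ near the origin and $1$ outside a compact set.

The sequence $\vartheta(2^k\,\cdot)\,t_B^0$ satisfies the hypotheses of Lemma 3 for every real $\sigma\ge\operatorname{sd}t_B^0$. The distributions
$$t_B=\operatorname*{LIM}_k\ \vartheta(2^k\,\cdot)\,t_B^0$$
form a permutation-covariant family of extensions, of the required order in $\hbar$. Lemma 4 gives $\operatorname{sd}t_B\le\operatorname{sd}t_B^0$, and the reverse inequality holds for any extension.

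Finally, two extensions differ by a finite sum $\sum_aC_a\partial^a\delta$. If this sum is nonzero, its scaling degree is $\nu+\max\{|a|:C_a\ne0\}$. This gives the stated bound on $|a|$ and completes the proof of the theorem. ∎

### Remark on smooth dependence in (2)

The following example is not used above. It shows why this requirement has to be read into the original statement as well.

Let $d=4$ and $m>0$. Take $\eta_j\in\mathcal D(\mathbb R)$ supported in $|u-2^{-j}|<2^{-j-2}$ and equal to $(u-2^{-j})^2$ near $2^{-j}$. Take test functions $g_j$ supported in $|x|\le4^{-j}$. If $\sup|g_j|\to0$ fast enough, then
$$F(\varphi)=\sum_j\int g_j\,\eta_j(\varphi)\,dx$$
is smooth. Since $\varphi=\varphi(0)+O(4^{-j})$ on $\operatorname{supp}g_j$, only finitely many terms contribute to the Taylor series at a given $\varphi$. So (2) holds at each single $\varphi$.

At the constant field $2^{-j}$, the Taylor series is $\psi^2(g_j)$. By (W), the $\hbar^2$ coefficient of $E_2(F,F)$ there would be $t(g_j\otimes g_j)$, where $t$ is an even extension of $2P^2$. At large momentum, the Fourier transform of this one-loop kernel is a polynomial plus a nonzero multiple of $\log|p|$ plus $O(1)$. Rapidly oscillating $g_j$ therefore give $|t(g_j\otimes g_j)|\ge j$, and $E_2(F,F)$ would not even be continuous along the line of constant fields.
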